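\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\defterm}[1]{\textbf{\emph{#1}}}
\newcommand{\nord}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\decS}{\mathbb S}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Sf}{\mathfrak S}
\newcommand{\one}{\mathbf 1}
\newcommand{\tri}{\Delta}
\newcommand{\trib}{\Delta_\bullet}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
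\newcommand{\bt}{\boxtimes}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}
\newcommand{\Repq}{\operatorname{Rep}_q}
\newcommand{\md}{\text{-}\mathrm{mod}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Dist}{\mathrm{Dist}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Cluster charts from semisimple triangles]{Cluster charts on quantum decorated character stacks from semisimple triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jordan, Le, Schrader and Shapiro that triangulations define quantum toric charts, related by cluster transformations, on the quantum decorated character stacks of $\SL_2$ and $\PGL_2$. The categories of the digon and the triangle become semisimple once their sides are inverted, and all their simple objects come from the $T$-regions. Gluing them produces an algebra graded by a lattice, with one-dimensional components. The quantum tori of both groups and the Fock--Goncharov coordinates are read off from this grading.
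\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we reprove the main theorems of \cite{JLSS}. There, Jordan, Le, Schrader and Shapiro use stratified factorization homology to attach a category $\Zc(\decS)$ to a surface divided into $G$- and $T$-regions. Confirming a proposal of Ben-Zvi for $G=\SL_2$ and $\PGL_2$, they find inside it the quantum cluster charts of Fock, Goncharov and Shen \cite{FG06,FG09,GS}.

Their argument goes through coordinate rings. It embeds $\Repq(B)$ in a category of modules over the quantized basic affine space and identifies the torsion modules. It then presents the algebra of $n$ decorated flags by generators and relations, checks an Ore condition, and takes $G$-invariants. The resulting tori are enlarged by auxiliary gates, glued by a braided tensor product, and cut down again. We use none of these steps. Our starting point is an elementary fact:
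\begin{quote}
\emph{A category generated by compact objects which satisfy Schur's lemma is semisimple.}
\end{quote}
Cramer's rule and the Clebsch--Gordan rule show that this applies to a digon or a triangle whose sides have been inverted. The rest of the proof glues these semisimple categories.

We now recall the definitions and state the results.

\subsection{Decorated surfaces and their triangulations}
A \defterm{decorated surface} $\decS$ is an oriented surface cut by disjoint simple curves, the \defterm{walls}, into regions labelled alternately $G$ and $T$. The \defterm{$n$-gon} $\DD_n$ is a $G$-disk with $n$ small $T$-disks along its boundary. We take $\decS$ connected and \defterm{simple}, that is, glued from triangles $\DD_3$ along digons $\DD_2$. Its $T$-regions are then disks (\defterm{marked points}) or annuli (\defterm{punctures}), and the gluing pattern is an ideal triangulation $\tri$ with these vertices. Self-folded triangles are allowed. We write $P$ for the set of punctures, $E$ for the set of edges, and $E^\circ\subset E$ for the interior ones.

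In each of the $k$ $T$-regions we fix an interval of the boundary, its \defterm{gate}. A \defterm{notched triangulation} $\trib$ is one whose edges are drawn with their ends on the gates. The ends at a gate are linearly ordered, clockwise about the vertex. For two ends $h,h'$ put $\omega(h,h')=1$ if $h$ is later than $h'$ at the same gate, $-1$ if it is earlier, and $0$ otherwise. We extend $\omega$ to arcs by summing over ends. The vector $\wt(t)\in\Z^k$ counts the ends of $t$ at each gate.

\subsection{Charts and flips on $\Zc(\decS)$}
The category $\Zc(\decS)$ is the factorization homology of $\decS$ with coefficients $\Repq(G)$, $\Repq(T)$ in the regions and $\Repq(B)$ along the walls. The empty embedding gives it a distinguished object $\Dist$, and $\Repq(T^k)$ acts on it by inserting disks at the gates.

A full subcategory is \defterm{open} if its inclusion has an exact left adjoint, called \defterm{restriction}. It is a \defterm{toric chart} if it also has a compact projective $T^k$-generator whose internal endomorphisms form a quantum torus $\zeta$. It is then the category $\zeta\md_{T^k}$ of weight-graded $\zeta$-modules. The \defterm{transition functor} between two charts is inclusion followed by restriction. We write $\nord{\ \ }$ for the Weyl ordering of monomials, so that $\nord{xy}=q^{-r}xy$ when $xy=q^{2r}yx$.

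\begin{theorem}[{\cite[Theorem 1.19]{JLSS}}]\label{thm:A}
Let $G$ be $\SL_2$ or $\PGL_2$.
\begin{enumerate}
\item The isotopy class of $\tri$ determines a toric chart $\Zc(\tri)\subset\Zc(\decS)$, generated by the restriction of $\Dist$. A notching gives an equivalence $\Zc(\tri)\simeq\zeta_G(\trib)\md_{T^k}$. Here $\zeta_{\SL_2}(\trib)$ is the quantum torus on generators $Z_t$ $(t\in E)$ of weight $\wt(t)$ and $\alpha_p$ $(p\in P)$ of weight zero, with
\begin{equation}\label{eq:rel}
Z_sZ_t=q^{\omega(s,t)/2}Z_tZ_s,\qquad \alpha_pZ_t=q^{\wt_p(t)}Z_t\alpha_p,\qquad \alpha_p\alpha_{p'}=\alpha_{p'}\alpha_p,
\end{equation}
and $\zeta_{\PGL_2}(\trib)$ is the subtorus described in Proposition \ref{prop:torus}.
\item Let $\trib'$ be obtained from $\trib$ by flipping $e$ to $e'$. The substitution
\begin{equation}\label{eq:flip}
Z_{e'}=\nord{Z_e^{-1}M_+}+\nord{Z_e^{-1}M_-},
\end{equation}
with $M_\pm$ the monomials \eqref{eq:M}, identifies the skew fields of $\zeta'=\zeta_G(\trib')$ and $\zeta=\zeta_G(\trib)$. It induces the transition functor, which is $(\zeta'\zeta)\ot_\zeta-$, where $\zeta'\zeta$ is the span of products in the common skew field.
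\end{enumerate}
\end{theorem}

Let $\chi_G(\tri)\subset\zeta_G(\trib)$ be the subtorus of weight zero at all punctures.

\begin{theorem}[{\cite[Theorem 1.21]{JLSS}}]\label{thm:X}
Let $\decS$ have $m$ marked points, with $m\ge1$ if $G=\SL_2$.
\begin{enumerate}
\item There is an equivalence $\Zc(\tri)\simeq\chi_G(\tri)\md_{T^m}$.
\item The flip restricts to a birational isomorphism between $\chi_G(\tri')$ and $\chi_G(\tri)$. The transition bimodule is the part of $\zeta'\zeta$ of weight zero at the punctures.
\item The torus $\chi_{\PGL_2}(\tri)$ is the Fock--Goncharov torus $\Xc^q_\tri$, and the flip is the quantum cluster mutation.
\end{enumerate}
\end{theorem}

\begin{remark}
Two of our formulas differ from those printed in \cite{JLSS}. The transition bimodule $\zeta'\zeta$ is smaller than the algebra generated by $\zeta$ and $\zeta'$, which is used in \cite[\S4.7]{JLSS}. Also, the exponents of the $\alpha_p$ in our $\Xc$-variables have the opposite sign. Section \ref{sec:ex} explains both points.
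\end{remark}

\subsection{Relation to earlier work}
The definition of the charts, and the plan of gluing them from triangles and digons, come from \cite{JLSS}. Brown and Jordan \cite{BJ} recast the tori in a skein theory with defects. The closest work to ours is that of Brown, G\'omez Garc\'ia, Jordan and Vancraeynest \cite{BGJV}. For every reductive $G$, they identify the localized digon with an invertible Weyl defect and deduce a description of surfaces localized along arcs. Proposition \ref{prop:local}(1) is the rank one counterpart of their theorem. They replace $\Repq(B)$ by its affine completion, and their proof uses internal skein algebras and monadic reconstruction after taking $G$-invariants. Ishibashi and Oya \cite{IO} treat the coordinate rings of polygons for general $G$.

We borrow several other ideas. Lemma \ref{lem:trace} is a version of the description of a trace as a twisted center \cite{FSS}, and of the center as modules over a monad \cite{DS,Kop}. The normalization of arcs and the skein proof of the exchange relation are Muller's \cite{Mul}, and Lemma \ref{lem:cramer} is a categorical form of his observation that multiplying by an edge removes a crossing with it. The lattice in Proposition \ref{prop:torus} is a variant of the balanced lattice from the theory of quantum traces \cite{BW,Le}.

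What we add is the semisimplicity argument, a direct proof that the glued subcategory is open, and the use of the grading produced by excision to treat both groups and the $\Xc$-variables together. No result of \cite{JLSS,BJ,BGJV} is used. The two substantial outside inputs are excision and the fact that tangles define morphisms in factorization homology.

\subsection*{Outline}
Section \ref{sec:trace} recalls excision. Section \ref{sec:local} treats the digon and the triangle. Section \ref{sec:global} proves both theorems; the existence of the toric charts is complete after \S\ref{sec:flux}, and the remainder computes coordinates. Section \ref{sec:ex} contains examples.

\section{Stratified factorization homology and traces}\label{sec:trace}

\subsection{The coefficients}
We work over $K=\mathbb C(q^{1/4})$, in the $2$-category $\mathbf{Pr}$ of presentable $K$-linear categories and colimit-preserving functors. Put $\kappa=1$ for $\SL_2$ and $\kappa=2$ for $\PGL_2$, and let $\Lambda=\kappa\Z$.

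The category $\Repq(G)$ is semisimple, with simple objects $V_n$ of dimension $n+1$ for $0\le n\in\Lambda$. We put $V=V_1$, and $V_n=0$ for $n<0$. The category $\Repq(T)=\Vect_\Lambda$ has simple objects $C_n$, and we call $n$ the \defterm{charge}. An object of $\Repq(B)$ is a $\Lambda$-graded space with a locally nilpotent operator of degree $2$. Both other categories map to the center of $\Repq(B)$ by means of their $R$-matrices. The sign of the grading is such that the unique $B$-stable line in $V_n$ is $C_n$. We fix an inclusion $x\colon C_1\to V$. Then $x^{\ot n}$ is the inclusion of $C_n$ in $V_n\subset V^{\ot n}$.

These categories are locally finitely presentable, and their structure functors preserve compact objects. Both properties pass to tensor products and colimits in $\mathbf{Pr}$, hence to all the $\Zc(\decS)$ and the functors induced by embeddings (see \cite[\S3]{BBJ}). For compact objects we have $\Hom(a\bt b,a'\bt b')=\Hom(a,a')\ot\Hom(b,b')$.

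\subsection{Excision}
Let $\Ac$ be a monoidal category and $\Mc$ an $\Ac$-bimodule category. Their \defterm{trace} is $\Tr_\Ac(\Mc)=\Mc\bt_{\Ac\bt\Ac^{\mathrm{op}}}\Ac$. We write $\tr\colon\Mc\to\Tr_\Ac(\Mc)$ for the canonical functor and $R$ for its right adjoint.

\begin{theorem}[Excision, \cite{AFT}]
If $\decS$ is obtained from $\decS'$ by gluing collars of two copies of a decorated $1$-manifold $\mathbb X$, then $\Zc(\decS)\simeq\Tr_{\Zc(\mathbb X\times(0,1))}\Zc(\decS')$, and $\tr$ is induced by $\decS'\hookrightarrow\decS$.
\end{theorem}

A \defterm{balancing} on $X\in\Mc$ is a natural family of isomorphisms
\[
\beta_a\colon\Hom(a\lact m,X)\cong\Hom(m\ract a,X),\qquad \beta_\one=\mathrm{id},\quad\beta_{a\ot b}=\beta_b\beta_a.
\]

\begin{lemma}\label{lem:trace}
\begin{enumerate}
\item The trace is the category of objects of $\Mc$ with a balancing, and $R$ forgets the balancing. In particular $R$ is conservative, so the image of $\tr$ generates under colimits.
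\item Let $\Ac$ be $\Repq(G)$, or the category of spaces graded by a lattice. Then $R$ preserves colimits, and for compact $m$,
\[
\Hom(\tr m,\tr m')=\bigoplus_{U\ \mathrm{simple}}\Hom(U\lact m,\,m'\ract U).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The trace is the colimit of the cyclic bar construction $\Ac^{\bt n}\bt\Mc$. A colimit in $\mathbf{Pr}$ is the limit along the right adjoints \cite[\S5.5.3]{Lur}, and (1) spells out this limit.

In (2), let $U^\vee\lact-$ be right adjoint to $U\lact-$. By duality, $\beta_U$ is a map $U^\vee\lact X\ract U\to X$. The conditions on $\beta$ say that $X$ is a module over the monad $\bigoplus_UU^\vee\lact-\ract U$; invertibility is automatic, the inverse being the mate of $\beta$ at a dual of $U$. This monad is therefore $R\circ\tr$. It preserves colimits, and both claims follow.
\end{proof}

The summand indexed by $U$ consists of the morphisms that carry a disk labelled $U$ across the cut. For a lattice, composition adds the labels, so the decomposition is a grading.

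\section{Localization of polygons}\label{sec:local}

\subsection{Standard objects of $\Zc(\DD_n)$}
For finite-dimensional $U\in\Repq(G)$ and $\la\in\Lambda^n$, let $U(\la)\in\Zc(\DD_n)$ be obtained by inserting $U$ in the $G$-region and charge $\la_i$ in the $i$-th $T$-region. We call these compact objects \defterm{standard}, and we call $C_\la=\one(\la)$ a \defterm{line}.

\begin{lemma}\label{lem:hom}
\begin{enumerate}
\item The standard objects generate $\Zc(\DD_n)$ under colimits.
\item Pushing charge through the walls by powers of $x$ gives
\[
\Hom(U(\la),U'(\mu))=\Hom_G(V_{\la_1-\mu_1}\ot\dots\ot V_{\la_n-\mu_n}\ot U,\ U').
\]
Hence $\Zc_{\PGL_2}(\DD_n)\to\Zc_{\SL_2}(\DD_n)$ is fully faithful on standard objects.
\item For $n=2,3$, the spaces of morphisms between lines have dimension at most one, and a composite of non-zero morphisms between lines is non-zero.
\end{enumerate}
\end{lemma}

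\begin{proof}
Build $\DD_n$ from a $G$-disk by attaching $n$ disks that straddle the walls, each by excision over $\Repq(G)$. A finite-dimensional object of $\Repq(B)$ is a sum of Jordan blocks. A block of odd size is some $V_{2r}\ot C_a$, and a block of even size is the quotient of an odd one by a line. So Lemma \ref{lem:trace}(1) gives (1). The space $\Hom_B(C_a,C_b\ot V_r)$ is spanned by $x^{\ot r}$ if $r=a-b$, and is zero otherwise. So Lemma \ref{lem:trace}(2), applied $n$ times, gives (2).

For (3) we may take $G=\SL_2$. Let $\cap\colon V\ot V\to\one$ be the invariant pairing, and let $d_{ij}=\cap\circ(x\ot x)$ remove one unit of charge from each of the regions $i$ and $j$. By the Clebsch--Gordan rule, $\Hom_G(V_a\ot V_b\ot V_c,\one)$ is one-dimensional if
\[
(a,b,c)=(n_{12}+n_{13},\ n_{12}+n_{23},\ n_{13}+n_{23})\quad\text{with }n_{ij}\in\Z_{\ge0},
\]
and is zero otherwise. The composite $\prod d_{ij}^{n_{ij}}$, in any order, spans this space: at $q=1$ it becomes the non-zero polynomial $\pm\prod\det(v_i,v_j)^{n_{ij}}$. A composite of two such monomials is a third. The digon is the case $c=0$.
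\end{proof}

\subsection{Cramer's rule in $\Zc(\DD_2)$}
Placing digons side by side makes $\Dc=\Zc(\DD_2)$ monoidal. Disk insertion $\Repq(G\times T^2)\to\Dc$ is a monoidal functor, so the standard objects are closed under products and under left and right duals, and the lines are invertible. Put
\[
L=C_{(\kappa,\kappa)},\qquad W=V^{\ot\kappa},
\]
and fix a non-zero morphism $d\colon L\to\one$. Every standard object is a retract of a finite sum of objects $W^{\ot r}(\la)$. By Lemma \ref{lem:hom}(3), for any line $\ell$,
\begin{equation}\label{eq:comm}
d\ot\ell\text{ and }\ell\ot d\text{ agree up to an isomorphism }L\ot\ell\cong\ell\ot L.
\end{equation}
Moreover $d\ot L=L\ot d$, since these maps are proportional and have the same non-zero composite with $d$.

\begin{lemma}\label{lem:cramer}
The morphisms $W\ot d\ot d$ and $d\ot d\ot W$ factor through finite sums of lines.
\end{lemma}

\begin{proof}
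Let $G=\SL_2$. By Lemma \ref{lem:hom}(2), every morphism $V(1,1)\to V$ is $g\circ(x\ot V\ot x)$ with $g\in\Hom_G(V^{\ot3},V)$, the three factors being arranged from one wall to the other. This space is spanned by $\cap\ot V$ and $V\ot\cap$. The corresponding morphisms factor through $C_{(0,1)}$ and $C_{(1,0)}$. So $V\ot d$ and $d\ot V$ factor through $Q=C_{(0,1)}\oplus C_{(1,0)}$, which suffices.

To treat $\PGL_2$, we continue in the $\SL_2$ category. By the above and \eqref{eq:comm}, $V\ot d^{\ot2}$ factors through the morphism $d\ot Q$. So $V\ot V\ot d^{\ot2}$ factors through $V\ot d\ot Q$, and hence through the object $Q\ot Q$. This is a sum of copies of $C_{(2,0)}$, $C_{(0,2)}$ and $C_{(1,1)}$. If $f$ factors through $C_{(1,1)}$, then $f\ot d$ factors through $C_{(1,1)}\ot L=C_{(2,2)}$. Thus $V\ot V\ot d^{\ot4}$ factors through a sum of lines with even charges. By full faithfulness this factorization exists for $\PGL_2$. The other order is symmetric.
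\end{proof}

\subsection{Charts on $\Zc(\DD_2)$ and $\Zc(\DD_3)$}
Each side of a polygon gives an action of $\Dc$. We may write it on the left or on the right, and the arguments below apply to both. The actions at different sides commute.

Let $\Mc$ be either $\Dc$, with the one side that gives left multiplication, or the category of a disjoint union of triangles, with all their sides. An object is \defterm{local} if $d$ acts invertibly on it at each of these sides. The local objects form a full subcategory $\Mc^\circ$.

\begin{lemma}\label{lem:j}
Let $\Phi$ be the action of $L$ at all the sides at once, and $\delta\colon\Phi\to\mathrm{id}$ that of $d$.
\begin{enumerate}
\item The subcategory $\Mc^\circ$ is closed under limits and colimits. Its inclusion has an exact left adjoint $j$, and for compact $m$,
\begin{equation}\label{eq:tel}
\Hom(m,jX)=\colim_n\Hom(\Phi^nm,X).
\end{equation}
\item The action of a standard object at a side preserves local objects. The action of any object preserves \defterm{$j$-equivalences}, that is, morphisms inverted by $j$.
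\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\Phi$ is an equivalence, and $Y$ is local exactly when $\delta_Y$ is invertible. This gives the closure properties. Put
\[
jX=\colim\,(X\xrightarrow{\delta}\Phi^{-1}X\xrightarrow{\delta}\Phi^{-2}X\to\cdots).
\]
Since $\delta\Phi=\Phi\delta$, the map $\delta_{jX}$ is the shift of this sequence, so $jX$ is local. For $f\colon X\to Y$ we have $f\delta_X=\delta_Y\Phi(f)$, so $\Hom(-,Y)$ inverts all components of $\delta$ when $Y$ is local. Hence $j$ is the left adjoint. It is exact because filtered colimits commute with finite limits, and \eqref{eq:tel} is immediate.

If $Y$ is local, then $W\ot d\ot d$ acts invertibly on it. By Lemma \ref{lem:cramer}, $W\lact Y$ is a retract of a sum of objects $\ell\lact Y$ with $\ell$ a line. These are local by \eqref{eq:comm}. So lines and $W$, and therefore all standard objects, preserve local objects. For standard $a$, the right adjoint of $a\lact-$ is the action of a standard object, so $a\lact-$ preserves $j$-equivalences. Taking colimits gives the same for every $a$.
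\end{proof}

The map $a\to ja$ in $\Dc$ is an infinite composite of maps $d\ot b$. The morphisms $d\lact(b\lact m)$ and $(m\ract d)\ract b$ are $j$-equivalences, the second by Lemma \ref{lem:j}(2). So the product of $\Dc$ and its actions on triangles preserve $j$-equivalences in each variable. They descend to a product on $\Dc^\circ$ and to actions of $\Dc^\circ$ on $\Mc^\circ$.

\begin{prop}\label{prop:local}
The category $\Mc^\circ$ is a direct sum of copies of $\Vect$, and its simple objects are the $jC_\la$. Moreover:
\begin{enumerate}
\item For the digon, $C_n\mapsto jC_{(n,0)}\cong jC_{(0,-n)}$ is a monoidal equivalence $\Vect_\Lambda\simeq\Dc^\circ$.
\item For a union of triangles, $jC_\la\cong jC_\mu$ if and only if $\la-\mu$ has even total charge in each triangle.
\end{enumerate}
\end{prop}

\begin{proof}
The morphism $d\ot d\ot W$ acts on any $X$ by a $j$-equivalence. By Lemma \ref{lem:cramer}, $j(W\lact X)$ is a retract of a sum of objects $j(\ell\lact X)$. By induction on the number of factors $W$ and Lemma \ref{lem:hom}(1), the $jC_\la$ generate $\Mc^\circ$ under colimits. They are compact, since $\Mc^\circ$ is closed under colimits in $\Mc$.

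By \eqref{eq:tel} and Lemma \ref{lem:hom}, the space $\Hom(jC_\la,jC_\mu)$ is one-dimensional or zero. For the digon it is non-zero when $\la_1-\la_2=\mu_1-\mu_2$. For triangles it is non-zero when the parity condition in (2) holds, because the triangle inequalities are satisfied for large $n$. Both conditions are symmetric in $\la$ and $\mu$, and non-zero morphisms have non-zero composites. So every non-zero morphism between the generators is invertible.

Let $\mathcal C$ consist of the finite sums of generators. By Gaussian elimination, each morphism of $\mathcal C$ is the direct sum of an isomorphism and a zero map. So $\mathcal C$ is semisimple and closed under finite colimits in $\Mc^\circ$. Its objects are compact and generate, so $\Mc^\circ$ is its ind-completion.
\end{proof}

\section{Charts and flips on $\Zc(\decS)$ via traces}\label{sec:global}

Cut $\decS$ along the interior edges of $\tri$. From now on $\Mc$ is the category of the resulting triangles, and $\Ac=\Dc^{\bt E^\circ}$. By excision, $\Zc(\decS)=\Tr_\Ac(\Mc)$. Put $\Ac^\circ=(\Dc^\circ)^{\bt E^\circ}$, the category of spaces graded by $\Lambda^{E^\circ}$.

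\subsection{The open subcategory $\Zc(\tri)$}

\begin{defn}
The full subcategory $\Zc(\tri)\subset\Zc(\decS)$ consists of the $X$ for which $RX$ is local.
\end{defn}

Isotopic triangulations give isomorphic functors $R$, and hence the same subcategory.

\begin{prop}\label{prop:open}
We have $\Zc(\tri)=\Tr_{\Ac^\circ}(\Mc^\circ)$. This subcategory is open, and its restriction functor, again denoted $j$, satisfies $Rj=jR$.
\end{prop}

The first formula is the definition of the chart in \cite[\S4.3]{JLSS}.

\begin{proof}
If $Y$ is local, then $\Hom(a\lact m,Y)$ and $\Hom(m\ract a,Y)$ depend only on $ja$ and $jm$. So a balancing on $Y$ for $(\Ac,\Mc)$ is the same as one for $(\Ac^\circ,\Mc^\circ)$. This proves the first claim.

Write $a\backslash-$ and $-/a$ for the right adjoints of $a\lact-$ and $-\ract a$. A balancing on $X$ amounts to isomorphisms $a\backslash X\cong X/a$, natural and multiplicative in compact $a$. For standard $a$ these adjoints are actions of standard objects, so they preserve local objects and $j$-equivalences. Any compact $a$ is built from standard ones by finite colimits and retracts. The adjoints turn finite colimits in $a$ into finite limits, and $j$ is exact, so the same holds for all compact $a$.

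Thus $a\backslash X\to a\backslash jX$ and $X/a\to jX/a$ are universal maps to local objects. A balancing on $X$ therefore extends uniquely to $jX$, and by uniqueness the extension is natural and multiplicative. For the same reason, a balanced map from $X$ to a balanced local object extends to a unique balanced map from $jX$. So $j$ lifts to the required left adjoint. The lift is exact because $R$ preserves and reflects limits.
\end{proof}

\subsection{The flux grading}\label{sec:flux}
Given a notching, push the ends of the interior edges off each gate in the counterclockwise direction. Each gate then lies in a corner of a triangle, just after the last interior end. The gates act on $\Mc$, commuting with the sides, and so their action commutes with $\tr$ and $j$. Put
\[
\Gamma(X)=\bigoplus_{\mu\in\Lambda^k}\Hom(C_\mu\lact\Dist,X),\qquad\Oc=\Gamma(\Dist),\qquad\zeta_G(\trib)=\Gamma(j\Dist).
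\]
We call $\mu$ the weight. Then $\Oc$ and $\zeta=\zeta_G(\trib)$ are the internal endomorphism algebras of $\Dist$ and $j\Dist$. We write products in the order of application, $ab=b\circ(C_{\wt b}\lact a)$, so that $\Gamma(X)$ is a left $\Oc$-module.

We use two kinds of morphisms between configurations of charges. A \defterm{$T$-move} is an isomorphism built inside the $T$-regions from isotopies, fusions and splittings of charges, and non-zero scalars. An \defterm{edge map} is the action of $d$ on a line at one side of one triangle. Every configuration is related by a $T$-move to some $C_\mu\lact\Dist$.

By Lemma \ref{lem:trace}(2), morphisms between configurations in $\Zc(\tri)$ are graded by $\Lambda^{E^\circ}$. We call the component at $t$ the \defterm{flux} $\varphi_t$. Edge maps have flux zero. For a $T$-move, $\varphi_t$ is the total charge carried across the two ends of $t$, counted counterclockwise about each vertex. The two ends contribute with the same sign because these two directions cross $t$ oppositely, while $jC_{(n,0)}\cong jC_{(0,-n)}$.

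For a boundary edge $t$, we define $\varphi_t$ on $\zeta$ to be the weight at the marked point where $t$ has the last end. Thus $\zeta$ is graded by $\Lambda^E\times\Lambda^P$. The \defterm{degree} of an element records its fluxes and its weights at the punctures. A degree is \defterm{balanced} if, in each triangle, the fluxes through the three sides and the weights of the puncture gates lying in it have even sum.

\begin{prop}\label{prop:torus}
The functor $\Gamma\colon\Zc(\tri)\to\zeta\md_{T^k}$ is an equivalence. The component of $\zeta$ in a balanced degree is spanned by a unit, and the other components vanish. The algebra $\zeta_{\PGL_2}$ is the part of $\zeta_{\SL_2}$ with degrees in $(2\Z)^E\times(2\Z)^P$.
\end{prop}

\begin{proof}
On $\Zc(\tri)$ the functor $R$ is conservative and preserves colimits, by Lemma \ref{lem:trace}. So the images under $\tr$ of the simple objects of $\Mc^\circ$ are compact projective generators. Up to $T$-moves they are the $C_\mu\lact j\Dist$. Morita theory gives the equivalence.

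By Lemma \ref{lem:trace}(2), each component of $\zeta$ is the space of morphisms between two simple objects of $\Mc^\circ$, composed with a $T$-move. By Proposition \ref{prop:local}(2), these objects are isomorphic exactly when the degree is balanced.

For $\PGL_2$ every degree is balanced. The inclusion of coefficients is compatible with $j$ and with excision, so it gives a degree-preserving homomorphism $\zeta_{\PGL_2}\to\zeta_{\SL_2}$. This sends units to units, so it is an isomorphism in each even degree.
\end{proof}

So $\zeta$ is a twisted group algebra of a lattice, that is, a quantum torus. In particular it is an Ore domain. We next express restriction to the chart in terms of $\Oc$. Let $\Sf\subset\Oc$ be the multiplicative set of composites of $T$-moves and edge maps.

\begin{lemma}\label{lem:ore}
The algebra $\zeta$ is the left ring of fractions $\Sf^{-1}\Oc$, and $\Gamma(jX)=\zeta\ot_\Oc\Gamma(X)$ for all $X\in\Zc(\decS)$.
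\end{lemma}

\begin{proof}
The elements of $\Sf$ are invertible in $\zeta$. By \eqref{eq:tel} and $Rj=jR$,
\[
\Hom(C_\mu\lact\Dist,jX)=\colim_n\Hom(C_\mu\lact\tr\Phi^n\one,X).
\]
Identify each $\tr\Phi^n\one$ with a gate insertion by a $T$-move. The maps in this colimit become left multiplications by elements of $\Sf$. So every $u\in\Gamma(jX)$ has a multiple $su$, with $s\in\Sf$, which comes from $\Gamma(X)$. Likewise every element of the kernel of $\Gamma(X)\to\Gamma(jX)$ is killed by some $s\in\Sf$. (For inhomogeneous elements, treat the components in turn.) These two properties characterize rings and modules of fractions.
\end{proof}

\subsection{Arcs and the generators of $\zeta(\trib)$}\label{sec:arcs}
In this subsection $G=\SL_2$. At each gate choose a small disk that straddles the wall and reaches the gate. Let $\Sigma$ be the $G$-region, shrunk so that it meets these disks in boundary intervals. Arcs are drawn so as to cross the walls only in these disks.

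By Cooke's theorem \cite{Coo}, $\Zc(\Sigma)$ is the free cocompletion of the skein category of $\Sigma$, whose morphisms are ribbon graphs in $\Sigma\times[0,1]$ modulo isotopy and local relations. Fix a framing of $\Sigma$, standard near the intervals. On a framed surface, factorization homology depends only on the braided category. We may therefore use the ribbon structure in which $V$-strands are unoriented and obey Kauffman's relation: a crossing is $q^{1/2}$ times one smoothing plus $q^{-1/2}$ times the other, and reversing the crossing exchanges the coefficients.

Let $\gamma$ be a tangle diagram whose ends at each gate are ordered by height. It defines a morphism $V^{\ot\wt\gamma}\lact\Dist\to\Dist$ in $\Zc(\Sigma)$, with the highest end inserted first, as in \cite{GJS,Hai}. Precomposing with $x$ at each end gives an element $\gamma\in\Oc$ of weight $\wt\gamma$. Since $x$ is applied outside $\Sigma$, it commutes with morphisms of $\Zc(\Sigma)$. So the product $\gamma\gamma'$ is $\gamma$ stacked over $\gamma'$.

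The braiding acts on $x\ot x$ by $q^{\pm1/2}$. Exchanging two consecutive heights therefore multiplies $\gamma$ by this factor. We fix the orientation convention so that raising the later end gives $q^{1/2}$; the other convention replaces $q$ by $q^{-1}$ throughout. The normalized element
\[
[\gamma]=q^{-\frac14\sum_{h\text{ above }h'}\omega(h,h')}\,\gamma
\]
is then independent of the heights, and
\begin{equation}\label{eq:stack}
[\gamma][\gamma']=q^{\omega(\gamma,\gamma')/4}\,[\gamma\text{ over }\gamma'].
\end{equation}

Put $Z_e=[e]$ for $e\in E$. Sliding the two copies of $x$ along the walls, from the gates to a side along $e$, expresses $Z_e$ as a $T$-move followed by an edge map. In particular $Z_e\in\Sf$.

\begin{lemma}\label{lem:slide}
For each puncture $p$ there is a unit $\alpha_p\in\Oc$, proportional to the $T$-move taking a unit charge once clockwise around $p$, with the following property. Let $\gamma$ be a simple arc with $n\ge1$ ends at $p$. Let $\gamma^+$ be obtained by sliding its first end at $p$ around the puncture until it becomes the last. Then $[\gamma^+]=q^{-n/2}\alpha_p[\gamma]$.
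\end{lemma}

\begin{proof}
Dragging the small disk clockwise around the wall gives a natural automorphism $\rho$ of the insertion functor $\Repq(B)\to\Zc(\decS)$. As $C_1$ is invertible, $\rho_{C_1}=C_1\lact\alpha$ for an automorphism $\alpha$ of $\Dist$. Place the moving end on top in both diagrams. Then $\gamma^+$ is obtained from $\gamma$ by inserting $\rho_V$ just after the first $x$, up to a framing scalar $c\ne0$ that depends only on $p$. Naturality gives $\rho_Vx=x\rho_{C_1}$, so $\gamma^+=c\alpha\gamma$. After normalizing, $[\gamma^+]=cq^{-(n-1)/2}\alpha[\gamma]$. Take $\alpha_p=cq^{1/2}\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
By Propositions \ref{prop:open} and \ref{prop:torus}, only the presentation of $\zeta_{\SL_2}$ remains. The first relation in \eqref{eq:rel} follows from \eqref{eq:stack}. The last holds because the two moves have disjoint supports. For the second, let $\gamma$ be a parallel copy of the first edge at $p$, with an end preceding all ends of $\trib$. Both $\gamma$ and $\gamma^+$ are disjoint from $t$, and $\omega(\gamma^+,t)=\omega(\gamma,t)+2\wt_p(t)$. As $\alpha_p$ is proportional to $[\gamma^+][\gamma]^{-1}$ in $\zeta$, the relation follows from \eqref{eq:stack}.

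Consider an edge map along $e$. The charges it does not involve can be moved to the gates along the boundary of the surface, so up to $T$-moves it is some $C_\mu\lact Z_e$. A $T$-move between gate insertions is a scalar times a Laurent monomial in the $\alpha_p$, by Lemma \ref{lem:trace}(2) applied to the $T$-annuli. Hence
\begin{equation}\label{eq:S}
\Sf\text{ is generated by }K^\times,\text{ the }Z_e\text{ and the }\alpha_p^{\pm1}.
\end{equation}
By the proof of Lemma \ref{lem:hom}(3), an isomorphism between simple objects of $\Mc^\circ$ is a scalar times a Laurent monomial in edge maps. So each non-zero component of $\zeta$ contains a Laurent monomial in the $Z_e$ and $\alpha_p$. The degree map from the lattice of exponents to the balanced lattice is therefore onto. Both have rank $|E|+|P|$, so it is bijective, and the monomials form a basis.
\end{proof}

Lemma \ref{lem:slide} now reads $[\gamma^+]=\nord{\alpha_p[\gamma]}$ for edges and their slides. In particular, changing the notching changes the generators by a monomial substitution. The flux can be recovered from commutators, as follows.

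\begin{lemma}\label{lem:flux}
For every $t\in E$ and every monomial $u$,
\[
Z_tu=q^{\varphi_t(u)-\langle\wt t,\wt u\rangle/2}\,uZ_t,
\]
where $\langle\ ,\ \rangle$ is the standard inner product on $\Z^k$.
\end{lemma}

\begin{proof}
It suffices to check generators. We have $\varphi_t(\alpha_p)=-\wt_p(t)$, in agreement with \eqref{eq:rel}. In $Z_e$, each of the two charges crosses all the interior ends later than its own. If $e$ is interior, the charges arrive on opposite sides of it, so one of them must also cross $e$. For interior $t$ this gives
\[
\varphi_t(Z_e)=\#\{\text{ends $h$ of $t$ and $h'$ of $e$ with }\omega(h,h')=1\}+\delta_{te}.
\]
For boundary $t$ the right side counts the ends of $e$ at the gate where $t$ is last, so the formula still holds. It says that $2\varphi_t(Z_e)=\omega(t,e)+\langle\wt t,\wt e\rangle$, as required.
\end{proof}

\subsection{Flips on $\Zc(\decS)$}
Let $\trib'$ be obtained by flipping $e$ to $e'$. Number the corners of the quadrilateral $1,2,3,4$ counterclockwise, with $e$ joining $1$ and $3$. The arcs $e$ and $e'$ cross once. Let $\gamma_+$ be the smoothing that joins $14$ and $23$, and $\gamma_-$ the one that joins $12$ and $34$. Their components are the sides of the quadrilateral, except that an end may have been slid around a puncture. By \eqref{eq:stack} and Lemma \ref{lem:slide}, in $\zeta_{\SL_2}(\trib)$ we have
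\begin{equation}\label{eq:M}
M_+:=[\gamma_+]=\nord{\widetilde Z_{14}\widetilde Z_{23}},\qquad M_-:=[\gamma_-]=\nord{\widetilde Z_{12}\widetilde Z_{34}}.
\end{equation}
Here $\widetilde Z_{ij}$ is the generator of the side $ij$, with the following extra factors. If the diagonal at a corner has the last end at a puncture $p$, in its own triangulation, then the side following it clockwise gets $\alpha_p$. If it has the first end, then the side preceding it gets $\alpha_p^{-1}$. These are the factors of \cite[\S4.8]{JLSS}.

\begin{lemma}\label{lem:exchange}
The monomial $\nord{M_+M_-^{-1}}$ has weight zero and fluxes $\varphi_t=2\delta_{te}$. The image of $Z_{e'}=[e']$ in $\zeta_{\SL_2}(\trib)$ is given by \eqref{eq:flip}.
\end{lemma}

\begin{proof}
The diagrams $\gamma_\pm$ have the same weight and are disjoint from the edges of $\trib$. At both ends of $e$, the diagram $\gamma_+$ precedes $e$ and $\gamma_-$ follows it. So $\omega(t,\gamma_+)-\omega(t,\gamma_-)=4\delta_{te}$, and Lemma \ref{lem:flux} gives the first claim.

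By \eqref{eq:stack} and Kauffman's relation, there are powers $c_\pm$ of $q^{1/4}$ such that
\[
Z_eZ_{e'}=c_+M_++c_-M_-,\qquad Z_{e'}Z_e=c_+^{-1}M_++c_-^{-1}M_-.
\]
Solve both equations for $Z_{e'}$. As $M_+$ and $M_-$ have different degrees, $c_\pm Z_e^{-1}M_\pm=c_\pm^{-1}M_\pm Z_e^{-1}$. This says that both terms are Weyl ordered.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
By Lemma \ref{lem:ore}, $\zeta=\Sf^{-1}\Oc$ and $\zeta'=\Sf'^{-1}\Oc$. No element of $\Sf'$ vanishes in the domain $\zeta$. For $\SL_2$ this follows from \eqref{eq:S} and Lemma \ref{lem:exchange}, and for $\PGL_2$ it follows by mapping to $\SL_2$. The kernel of $\Oc\to\zeta'$ consists of elements killed by some member of $\Sf'$, so it lies in the kernel of $\Oc\to\zeta$. By symmetry the two kernels agree.

Thus $\zeta$ and $\zeta'$ are rings of fractions of the same domain, and have the same skew field. For $\SL_2$ this identification fixes the common generators and satisfies \eqref{eq:flip}. For $\PGL_2$ it is the restriction of the one for $\SL_2$.

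Finally, let $X\in\Zc(\tri)$, and let $j'$ be restriction to $\Zc(\tri')$. Lemma \ref{lem:ore} gives
\[
\Gamma(j'X)=\zeta'\ot_\Oc\Gamma(X)=(\zeta'\ot_\Oc\zeta)\ot_\zeta\Gamma(X).
\]
The module of fractions $\zeta'\ot_\Oc\zeta=\Sf'^{-1}\zeta$ embeds in $\Frac\zeta$, with image $\zeta'\zeta$.
\end{proof}

\subsection{Comparison with $\Xc^q_\tri$}
We recall the cluster structure \cite{FG09,FST,GS}. Let $b_{st}$ be the number of corners of triangles in which $t$ precedes $s$ clockwise about the vertex, minus the number in which $t$ follows $s$. A \defterm{radius} is the inner edge of a self-folded triangle. Let $\bar s$ be the enclosing loop if $s$ is a radius, and $s$ otherwise. Put $\varepsilon_{st}=b_{\bar s\bar t}$.

The torus $\Xc^q_\tri$ has generators $X_s$, $s\in E$, with $X_sX_t=q^{2\varepsilon_{st}}X_tX_s$. Mutation at $e$ is the monomial map
\begin{equation}\label{eq:mono}
X'_{e'}\mapsto X_e^{-1},\qquad X'_s\mapsto\nord{X_sX_e^{\max(\varepsilon_{se},0)}}\quad(s\ne e'),
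\end{equation}
followed by conjugation by the quantum dilogarithm of $X_e$. The latter is the automorphism which acts on monomials $u$ with $uX_e=q^{-2n}X_eu$, $n\ge0$, by
\begin{equation}\label{eq:dilog}
u\longmapsto u\prod_{r=1}^n(1+q^{2r-1}X_e).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:X}]
(1) The algebra $\zeta$ has a homogeneous unit with any prescribed weights at the punctures. For $\PGL_2$ this is part of Proposition \ref{prop:torus}. For $\SL_2$, take alternating products of the $Z_t^{\pm1}$ along edge paths from punctures to a marked point. Hence passing to weight zero at the punctures is an equivalence, with inverse $\zeta\ot_\chi-$.

(2) An element of $\chi'$ is a fraction $s^{-1}a$, where $s,a\in\zeta$ have the same weights at the punctures. Multiplying both on the left by a unit puts them in $\chi$. By symmetry $\Frac\chi'=\Frac\chi$. The claim about the bimodule follows from (1) and Theorem \ref{thm:A}(2).

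(3) The degrees of $\chi_{\PGL_2}$ form the lattice $(2\Z)^E$. So it is the quantum torus on the Weyl monomials $Y_s$ with fluxes $\varphi_t(Y_s)=2\delta_{st}$ and weight zero at the punctures.

We first compute their relations. A charge $2$ in a corner is removed by the edge maps of the two adjacent sides and the inverse edge map of the opposite side. For boundary $s$, doing this to a charge entering at the gate gives $Y_s$ up to a scalar. For interior $s$, we create charge $2$ by the inverse operation in the corner following an end of $s$, carry it across $s$, and remove it. Counting edge maps, the exponent of $Z_t$ in $Y_s$ is $b_{st}$ for $t\ne s$. The $\alpha_p$ commute with $Y_t$, and $Y_s,Y_t$ have orthogonal weights for $s\ne t$. So Lemma \ref{lem:flux} gives $Y_sY_t=q^{2b_{st}}Y_tY_s$.

Put $X_s=\nord{Y_sY_{\bar s}}$ if $s$ is a radius, and $X_s=Y_s$ otherwise. This is an invertible change of generators. As $b_{st}=0$ for a radius $s$, it identifies $\Xc^q_\tri$ with $\chi_{\PGL_2}(\tri)$.

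We now turn to the flip. Put $w=\nord{Z_e^{-1}M_-}$. By Lemmas \ref{lem:flux} and \ref{lem:exchange},
\begin{equation}\label{eq:w}
X_e=\nord{M_+M_-^{-1}},\qquad wX_e=q^{-2}X_ew,\qquad Z_{e'}=w(1+qX_e),
\end{equation}
and $X_e$ commutes with all the generators except $Z_e$. So the flip factors into two maps. The first is the monomial isomorphism $\tau\colon\zeta'_{\SL_2}\to\zeta_{\SL_2}$ which sends $Z_{e'}$ to $w$ and fixes the common generators. The second sends $w$ to $w(1+qX_e)$ and also fixes them, so it is \eqref{eq:dilog}. It remains to show that $\tau$ induces \eqref{eq:mono}.

Let $n_s$ be the number of times $s$ occurs among the sides $12$ and $34$. Let $u\in\chi'$ be a monomial, and apply $\tau$ to the relations of Lemma \ref{lem:flux}. This gives $\varphi_t(\tau u)=\varphi'_t(u)$ for $t\ne e$, and $\varphi'_{e'}(u)=-\varphi_e(\tau u)+\sum_tn_t\varphi_t(\tau u)$. Hence
\[
\tau(Y'_{e'})=Y_e^{-1},\qquad\tau(Y'_s)=\nord{Y_sY_e^{n_s}}\quad(s\ne e').
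\]
Note that $b_{se}$ is $n_s$ minus the number of times $s$ occurs among $14$ and $23$. If $s$ is a radius in neither triangulation, it cannot occur as two adjacent sides. Then $n_s=\max(b_{se},0)$, which is \eqref{eq:mono}. Three cases remain.
\begin{itemize}
\item If $s$ is a radius in both, its triangle lies outside the quadrilateral. Then $n_s=0$, and \eqref{eq:mono} for $s$ follows from \eqref{eq:mono} for $\bar s$.
\item If $s$ is a radius only in $\tri$, its loop is $e$. Then $n_s=1$, $\varepsilon_{se}=b_{ee}=0$ and $\tau(X'_s)=\nord{Y_sY_e}=X_s$.
\item If $s$ is a radius only in $\tri'$, its loop is $e'$. Then $n_s=1$, $\varepsilon_{se}=b_{se}=0$ and $\tau(X'_s)=\nord{Y_sY_eY_e^{-1}}=X_s$.\qedhere
\end{itemize}
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The punctured torus}
Take the notching of \cite[\S5.2]{JLSS}, in which the ends occur in the order $1,3,2,1,3,2$. The fluxes $(\varphi_1,\varphi_2,\varphi_3)$ of $Z_1,Z_2,Z_3,\alpha$ are
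\[
(2,3,3),\qquad(1,2,1),\qquad(1,3,2),\qquad(-2,-2,-2).
\]
Solving for weight zero and fluxes $2\delta_{st}$ gives
\[
X_1=\nord{Z_2^2Z_3^{-2}\alpha^{-1}},\qquad X_2=\nord{Z_3^2Z_1^{-2}\alpha^{-1}},\qquad X_3=\nord{Z_1^2Z_2^{-2}\alpha}.
\]
Flip the edge $3$ so that the new order is $1,2,3',1,2,3'$. Then $M_+=\nord{Z_1^2\alpha}$ and $M_-=Z_2^2$, so
\[
Z_{3'}Z_3=q^2Z_1^2\alpha+qZ_2^2,
\]
as in \cite{JLSS}. The $\Xc$-variables printed there have $\alpha$ and $\alpha^{-1}$ interchanged. Our sign is forced, because $X_3$ must be the ratio of the two terms of this relation.

\subsection{The transition bimodule}
For any flip and $G=\SL_2$, the relations \eqref{eq:w} give
\[
\zeta'\zeta=\bigcup_{n\ge0}Z_{e'}^{-n}\zeta=\bigcup_{n\ge0}\ \prod_{r=1}^n(1+q^{2r-1}X_e)^{-1}\,\zeta.
\]
This bimodule does not contain $wZ_{e'}^{-1}=(1+q^{-1}X_e)^{-1}$. It is therefore strictly smaller than the algebra generated by $\zeta$ and $\zeta'$. Tensoring with that algebra, as in \cite[\S4.7]{JLSS}, is the transition functor followed by a further extension of scalars. Both functors are determined by the birational isomorphism \eqref{eq:flip}.

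\end{document}
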